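# Parameter-independent collider constraints on neutralinos and charginos

Claude

*Autonomous unpublished manuscript*

## Abstract

LHC limits on electroweakinos are set in simplified models, and carrying them over to the full electroweakino sector of the MSSM has required numerical scans. For a light lightest neutralino and a chargino mass $m\ge600$ GeV, we replace the scan with an inequality valid for all complex $M_1,M_2,\mu$ and all $\tan\beta$. Under the usual simplified-model approximations, the yield in any signal region obeys
$$N\ \ge\ 0.27\,N_{WW}+\left(\tfrac12-5m_W^2/m^2\right)\min(N_{WZ},N_{Wh}),$$
where the yields on the right belong to the wino simplified models with the same masses. The constant $\frac12$ is optimal. The bound counts only states that cannot cascade, and we prove that their direct decays have no blind spot. Given a stated hypothesis on signal efficiencies, the ATLAS fully hadronic search then excludes $650\le m\le780$ GeV for every mixing pattern and CP phase. The latest global fit reaches about 760 GeV, for real parameters only.

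## 1 Introduction

The neutralinos and charginos of the minimal supersymmetric standard model (MSSM) depend on the mass parameters $M_1,M_2,\mu$ and on $\tan\beta$. With all other sparticles decoupled, this sector is called the EWMSSM. Experiments usually interpret their searches for it in terms of pure states with fixed decays. Mixing changes the production rates, splits the multiplets and opens cascades, so such limits need not hold in the full model.

Following the grid study of Ref. [1], the GAMBIT Collaboration found that the searches with 36 fb$^{-1}$ excluded no range of masses once all four parameters were varied [2]. The full Run 2 data changed this. Scans with SModelS [3, 4] exclude charginos below about 700 GeV when the lightest supersymmetric particle (LSP) is a bino below about 100 GeV. ATLAS has performed a scan of its own [5].

The most complete result is the recent GAMBIT fit [6], which finds $m_{\tilde\chi_2^0}\gtrsim760$ GeV for a light bino LSP. It samples real mass parameters below 1.5 TeV, with $1\le\tan\beta\le70$ and $m_{\tilde\chi_1^0}>62.5$ GeV. For unmixed higgsinos and winos, ATLAS reaches 900 and 1060 GeV respectively [7].

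A scan can exhibit an allowed point, but cannot prove that none was missed. That requires a lower bound on the signal over the whole parameter space. It is well known that pure higgsinos have half the chargino–neutralino cross-section of winos, and that heavy states decay as Goldstone equivalence suggests [8, 9]. Here we show how much of this survives arbitrary mixing, once every state that could escape through a cascade is discarded.

We describe the model in Sec. 2 and the observables in Sec. 3. In Sec. 4 we derive the bound and apply it to ATLAS data, and we conclude in Sec. 5. Two appendices complete the proof.

## 2 Model and framework

### 2.1 Model definition

Let $m_Y=m_W t_W$, where $t_W=\tan\theta_W$. We take $m_W=80.4$ GeV and $m_Z=91.2$ GeV, so that $0.286<t_W^2<0.287$. In the basis $(\tilde B,\tilde W^0,\tilde H_d^0,\tilde H_u^0)$, the neutralino mass matrix is
$$
\mathcal N=\begin{pmatrix}M_1&d^T\\ d&\mathcal N_3\end{pmatrix},\qquad
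\mathcal N_3=\begin{pmatrix}M_2&m_Wc_\beta&-m_Ws_\beta\\ m_Wc_\beta&0&-\mu\\ -m_Ws_\beta&-\mu&0\end{pmatrix},
$$
with $d=m_Y(0,-c_\beta,s_\beta)^T$. The chargino matrix is
$$X=\begin{pmatrix}M_2&\sqrt2m_Ws_\beta\\ \sqrt2m_Wc_\beta&\mu\end{pmatrix}.$$

The neutralinos are orthonormal vectors satisfying $\mathcal Nn_j=m_jn_j^*$, with $0\le m_1\le\dots\le m_4$. We write their components as $(n_B,n_W,n_d,n_u)$, and use $n'$ for the last three. The lighter chargino has mass $m$ and unit vectors $u,v$ with
$$Xv=mu^*,\qquad X^Tu=mv^*.\tag{1}$$
Its wino fraction and left–right asymmetry are
$$w=\tfrac12(|u_1|^2+|v_1|^2),\qquad \delta=\tfrac12(|u_1|^2-|v_1|^2).$$
We also define $T=(1+w)/2$.

The charged current [10] connecting this chargino to $\tilde\chi_j^0$ is described by
$$\ell=(0,v_1,0,-v_2/\sqrt2)^T,\qquad r=(0,u_1,u_2/\sqrt2,0)^T.$$
With $L_j=n_j^\dagger\ell$ and $R_j=n_j^\dagger r$, the vector and axial couplings are $V_j=(L_j+R_j^*)/2$ and $A_j=(L_j-R_j^*)/2$. A pure wino has $V=1$.

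Equation (1) gives $\mathcal N\ell=mr^*+g_\ell$ and $\mathcal Nr=m\ell^*+g_r$, where
$$g_\ell=-s_\beta\Big(\tfrac{m_Yv_2}{\sqrt2},\tfrac{m_Wv_2}{\sqrt2},0,m_Wv_1\Big)^T,\qquad
g_r=-c_\beta\Big(\tfrac{m_Yu_2}{\sqrt2},\tfrac{m_Wu_2}{\sqrt2},-m_Wu_1,0\Big)^T.$$
Contracting with $n_j^T$ yields the Ward identities
$$m_jL_j-mR_j^*=n_j^Tg_\ell,\qquad m_jR_j-mL_j^*=n_j^Tg_r.\tag{2}$$

### 2.2 Parameter ranges

We allow any complex $M_1,M_2,\mu$ and any $0<\tan\beta<\infty$, subject only to
$$m\ge600\ \text{GeV},\qquad m_1\le m/4.\tag{3}$$
Equation (1) then implies $0<w<1$. Unless GeV are shown, we use units with $m=1$. We write $\epsilon=m_W/m\le0.134$ and $D=m_{\tilde\chi_2^\pm}^2-1$.

### 2.3 Electroweakino spectrum

Expansions in the mixing angles fail when $|M_2|\simeq|\mu|$. We instead compare the neutralinos with an auxiliary matrix that can be diagonalised exactly,
$$K_0=\mathcal N_3^\dagger\mathcal N_3+\kappa\kappa^T,\qquad \kappa=\epsilon\,(0,c_\beta,s_\beta)^T.$$

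**Lemma 1.** *The eigenvalues of $K_0$ are*
$$\lambda_1=1,\qquad\lambda_2=1+wD=|\mu|^2+\epsilon^2,\qquad\lambda_3=1+D.$$
*For the corresponding eigenvectors $\phi_i$, the weights $p_i=\frac12(|\phi_i^\dagger\ell|^2+|\phi_i^\dagger r|^2)$ sum to $T$, and*
$$p_1=T^2-\frac{\delta^2(2+w)}{4w},\quad p_2=\frac{1-w}4+\frac{\delta^2(2-w)}{4w(1-w)},\quad p_3=\frac{w(1-w)}4-\frac{\delta^2w}{4(1-w)}.$$
*Moreover $\delta^2\le1.02\,\epsilon^2w(1-w)$. If $w\le0.6$ and $\tau=\sqrt{w/(1-w)}$, then*
$$wD\le2.02\,\epsilon\tau+\epsilon^2(1+1.03\,\tau^2).\tag{4}$$

*Proof.* For $n=(n_W,n_d,n_u)$, put $a=(n_W,-\sqrt2n_u)$ and $b=(n_W,\sqrt2n_d)$. Direct multiplication gives
$$Xa=\big((\mathcal N_3n)_W-\kappa\cdot n,\ \sqrt2(\mathcal N_3n)_d\big),\qquad X^Tb=\big((\mathcal N_3n)_W+\kappa\cdot n,\ -\sqrt2(\mathcal N_3n)_u\big).$$
Therefore
$$n^\dagger K_0n=\tfrac12\big(\|Xa\|^2+\|X^Tb\|^2\big)=\|n\|^2+D\Big(\Big|\tfrac{v_2n_W}{\sqrt2}+v_1n_u\Big|^2+\Big|\tfrac{u_2n_W}{\sqrt2}-u_1n_d\Big|^2\Big).$$

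After rephasing $n_u$ and $n_d$, we may replace $u_i,v_i$ by their moduli in this form and in the weights. The Gram matrix of the two linear forms is $\mathbb 1-\frac12zz^T$ with $z=(v_2,-u_2)$, and its eigenvalues are $w$ and $1$. This gives the $\lambda_i$. Comparing $\operatorname{tr}K_0$ with $\operatorname{tr}X^\dagger X$ gives the second expression for $\lambda_2$.

Two of the eigenvectors are
$$\phi_1=\frac{(\sqrt2u_1v_1,\ v_1u_2,\ -u_1v_2)}{\sqrt{2w}},\qquad \phi_3=\frac{(\sqrt2u_2v_2,\ -u_1v_2,\ u_2v_1)}{\sqrt{2(1-w)}}.$$
They give $p_1$ and $p_3$, and completeness gives $p_2$.

Now restore the phases. The first rows of Eq. (1) give $2\delta=\sqrt2\epsilon(s_\beta u_1v_2-c_\beta v_1u_2)$. By Cauchy–Schwarz, $\delta^2\le\epsilon^2[w(1-w)+\delta^2]$, which is the stated bound on $\delta$.

The second rows give $(|\mu|-1)(|u_2|+|v_2|)\le2\epsilon\sqrt w$. Also $(|u_2|+|v_2|)^2\ge4(1-w)-2\delta^2/(1-w)$. For $w\le0.6$ these imply $|\mu|\le1+1.01\epsilon\tau$, and Eq. (4) follows. ∎

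Let $P_k$ be the projector onto $\phi_1,\dots,\phi_k$. The next lemma uses standard interlacing and eigenvector perturbation arguments [11].

**Lemma 2.** *Under Eq. (3):*

(a) $\|n_1'\|^2\le0.53\,\epsilon^2$ *and* $|M_1|\le0.257$.

(b) $\lambda_i-\epsilon^2\le m_{i+1}^2\le\lambda_i+0.8\,\epsilon^2$ *for* $i=1,2,3$.

(c) $\|P_kn_j'\|\le\epsilon^2/(\lambda_{j-1}-\lambda_k-\epsilon^2)$ *for $j\ge k+2$, whenever the denominator is positive.*

*Proof.* (a) The singular values of $\mathcal N_3$ are at least $\sqrt{1-\epsilon^2}>0.99$. The lower three rows of $\mathcal Nn_1=m_1n_1^*$ therefore give $0.74\|n_1'\|\le t_W\epsilon|n_{1B}|$. The bino row then gives $|M_1|\le m_1+0.388\epsilon^2$.

(b) The lower $3\times3$ block of $K=\mathcal N^\dagger\mathcal N$ is $K_0-\kappa\kappa^T+dd^T$. Its $i$th eigenvalue lies in $[\lambda_i-\epsilon^2,\lambda_i+t_W^2\epsilon^2]$. By interlacing, $m_{i+1}^2$ is at least this eigenvalue. The three excesses sum to
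$$K_{BB}-m_1^2=|M_1|^2+t_W^2\epsilon^2-m_1^2\le0.49\epsilon^2.$$

(c) Eliminating $n_{jB}$ from $Kn_j=m_j^2n_j$ gives $(K_0+E_j)n_j'=m_j^2n_j'$, where
$$E_j=-\kappa\kappa^T+dd^T+\frac{qq^\dagger}{m_j^2-K_{BB}},\qquad q=M_1d+\mathcal N_3^\dagger d.$$
Here $\|q\|\le t_W\epsilon(0.257+\sqrt{\lambda_2})$. For $j\ge3$ we also have $m_j^2-K_{BB}\ge\lambda_2-0.09$. Since $\lambda_2\ge1$, the last term of $E_j$ has norm at most $0.5\epsilon^2$, so $\|E_j\|\le\epsilon^2$. Apply $P_k$ to $(K_0-m_j^2)n_j'=-E_jn_j'$ and use (b). ∎

## 3 Observables

### 3.1 Approximations

We convert couplings into yields with two standard approximations.

- **(A1)** Masses and couplings are taken at tree level and widths are narrow. Three-body and loop decays are neglected when a two-body decay is available.
- **(A2)** The efficiency of a direct decay topology depends only on its bosons and sparticle masses. It is unchanged when the parent neutralino is lighter than the chargino by less than 10 GeV, and does not decrease when that neutralino is heavier.

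Dependence on the masses alone is the working assumption of Refs. [3, 7], and ATLAS validated it at generator level for its hadronic search. We count only some of the production processes. The others can only add events to a signal region.

We denote the pure-wino cross-sections for $\tilde\chi^+\tilde\chi^-$ and $\tilde\chi^\pm\tilde\chi^0$ by $\sigma_{CC}$ and $\sigma_{CN}$.

### 3.2 Chargino pair production

Axial couplings add a non-negative term to the total cross-section, so we drop them. For a chiral quark of charge $Q_q$ and isospin $I_q$, the vector amplitude is proportional to
$$s_W^2Q_q+\frac{\hat s}{\hat s-m_Z^2}\,(I_q-s_W^2Q_q)\,\frac{T-s_W^2}{c_W^2}.$$
The propagator factor lies between 1 and 1.006. The squared amplitude, summed over chiralities, is convex in $T$ and increasing for $T\ge\frac12$.

Its value at $T=\frac12$, relative to the wino value at $T=1$, is at least 0.335 for up-type quarks and 0.212 for down-type quarks. The wino values for the two quark types agree to 0.2%. At these masses the up-type parton luminosity exceeds the down-type one, so
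$$\sigma(\tilde\chi_1^+\tilde\chi_1^-)\ge0.27\,\sigma_{CC}(m).\tag{5}$$

### 3.3 Chargino–neutralino production

For a vector coupling, the partonic cross-section with masses $m,m_j$ equals that of a degenerate pair at the mean mass, multiplied by $[1-(m_j-m)^2/\hat s]^{3/2}$. Here $\hat s\ge(m+m_j)^2$.

The tabulated $\sigma_{CN}$ [12] falls no faster than $m^{-6}$ between 600 and 950 GeV. For $m\le900$ GeV and $m_j\le m+m_W$, we therefore have
$$\sigma(\tilde\chi_1^\pm\tilde\chi_j^0)\ge|V_j|^2f(m_j)\,\sigma_{CN}(m),\qquad f(m_j)=\Big(\frac{2}{1+m_j}\Big)^{9}m_j^{3/2}\quad(m_j\ge1).$$
By Lemma 2(b), a heavy neutralino lies at most 5.5 GeV below the chargino. For $m_j<1$ we set $f=1$, as for a degenerate pair.

The function $1/f$ is convex in $m_j^2$ on $1\le m_j\le1.134$, and is below 1.485 at the upper end. On this range,
$$1/f(m_j)\le1+1.7\,(m_j^2-1).\tag{6}$$

Neutralinos heavier than $m+m_W$ can decay to $W\tilde\chi_1^\pm$, and we discard them entirely. The quantity to be bounded is
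$$\Lambda=\sum_{j\ge2,\ m_j\le m+m_W}|V_j|^2f(m_j).$$

## 4 Results

### 4.1 A bound on the signal

**Theorem.** *For all parameters satisfying Eq. (3):*

(i) *The only open two-body decays of $\tilde\chi_1^\pm$, and of the neutralinos counted in $\Lambda$, are $\tilde\chi_1^\pm\to W\tilde\chi_1^0$ and $\tilde\chi_j^0\to(Z\text{ or }h)\,\tilde\chi_1^0$. Each of these states has a non-zero two-body width.*

(ii) $\Lambda\ge\Lambda_0\equiv\frac12-5\,m_W^2/m^2$.

The constant $\frac12$ cannot be raised, because $\Lambda\le T$ and $T\to\frac12$ as $|M_2|\to\infty$.

*Proof.* By Lemma 2(b), $m-m_2\le5.5$ GeV. Every counted neutralino thus satisfies $m_j-m_2<m_Z$, as well as $m_j-m\le m_W$. All two-body cascades are therefore closed. Appendix B shows that the direct couplings do not vanish, which proves (i).

For (ii), we first bound the axial couplings. Equation (2) gives
$$2(m_j+1)A_j=n_j^Tg_\ell-(n_j^Tg_r)^*.$$
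Since $\|g_\ell\|\le s_\beta\epsilon$ and $\|g_r\|\le c_\beta\epsilon$,
$$\sum_{j\ge2}|A_j|^2\le\frac{2\epsilon^2}{4(1.99)^2}\le0.13\,\epsilon^2.\tag{7}$$

Next form the vector $l=(\ell,r)/\sqrt2$, with all matrices acting on each half separately. If $\Pi_j$ projects onto $n_j$, then $\|\Pi_jl\|^2=|V_j|^2+|A_j|^2$ and $\|l\|^2=T$.

Choose $k\in\{1,2,3\}$ with $m_{k+1}\le1+\epsilon$, and define
$$Q=\sum_{j=2}^{k+1}\Pi_j,\qquad\psi=P_kl,\qquad P=\sum_{i\le k}p_i,$$
$$M=\sum_{i\le k}p_i(\lambda_i-1),\qquad x^2=\sum_{j\ge k+2}\|P_kn_j'\|^2.$$
We have $\langle l,\psi\rangle=\|\psi\|^2=P$. The LSP contributes at most $0.53\epsilon^2\sqrt{PT}$ to this overlap, by Lemma 2(a). The states with $j\ge k+2$ contribute at most $x\sqrt P\,(x\sqrt P+\sqrt{T-P})$. Hence
$$|\langle l,Q\psi\rangle|\ge\sqrt P\,S,\qquad S=\sqrt P(1-x^2)-x\sqrt{T-P}-0.53\,\epsilon^2\sqrt T.\tag{8}$$

On the range of $Q$, Eq. (6) gives $f^{-1}\le G\equiv1+1.7(K-1+\epsilon^2)$. The operator $G$ is positive on all the heavy states, and is at least $-0.7$ on the LSP. Using $\langle\psi,K\psi\rangle\le\langle\psi,K_0\psi\rangle+t_W^2\epsilon^2P$, we obtain
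$$\langle\psi,Qf^{-1}\psi\rangle\le\langle\psi,G\psi\rangle+0.7\|\Pi_1\psi\|^2\le P(1+2.56\,\epsilon^2)+1.7M.$$

Cauchy–Schwarz gives
$$\langle l,Qfl\rangle\ge\frac{|\langle l,Q\psi\rangle|^2}{\langle\psi,Qf^{-1}\psi\rangle}.$$
We now subtract Eq. (7) and linearise, using $S^2\ge P-2\sqrt P(\sqrt P-S)$, $(1+y)^{-1}\ge1-y$ and $P\le T$. The result is
$$\Lambda\ge P-(3.62\epsilon^2+2x^2)T-2x\sqrt{T(T-P)}-1.7M-0.13\epsilon^2.\tag{9}$$

For $k=1$, Lemma 2(b) gives $f(m_2)\ge1-1.36\epsilon^2$ directly. If $S\ge0$, then
$$\Lambda\ge(1-1.36\epsilon^2)S^2-0.13\epsilon^2.\tag{10}$$

It remains to choose $k$. Put $\theta=2\epsilon+0.2\epsilon^2$. By Lemma 2(b), the requirement $m_{k+1}\le1+\epsilon$ holds whenever $\lambda_k-1\le\theta$. We take

- $k=3$ if $D\le\theta$;
- $k=2$ if $D>\theta$, $wD\le\theta$ and $w\le0.6$;
- $k=1$ otherwise.

In each case the discarded eigenvalues are well separated from the retained ones, so Lemma 2(c) controls $x$. Appendix A verifies that Eq. (9) or (10) is then at least $\Lambda_0$. ∎

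**Corollary.** *Assume (A1), (A2), Eq. (3) and $m\le900$ GeV. Let $N_{WW},N_{WZ},N_{Wh}$ be the yields of the three wino simplified models in a signal region, at masses $(m,m_1)$. The EWMSSM yield in that region satisfies*
$$N\ge0.27\,N_{WW}+\Lambda_0\min(N_{WZ},N_{Wh}).\tag{11}$$

*Proof.* By (i), chargino pairs give $WW$ events, and each counted chargino–neutralino pair gives a $WZ$ or $Wh$ event. Apply Eq. (5), part (ii) and (A2). ∎

Equation (11) requires no knowledge of the branching fractions, and applies equally to future searches.

### 4.2 Size of the neglected decays

The following estimates support (A1), but are not part of the proof.

A higgsino-like state has a direct width of about $g'^2m/64\pi\simeq0.5$ GeV at $m=780$ GeV. Its three-body width to a chargino across a gap $\Delta$ is about $36G_F^2|V|^2\Delta^5/15\pi^3$, before propagator effects (see e.g. Ref. [13]). This is below 1% of the direct width for $\Delta\le60$ GeV, and reaches roughly 5% at threshold.

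For a wino-like pair with $|\mu|\lesssim3$ TeV, the direct width exceeds about $10^{-5}$ GeV. Transitions within the pair have widths below $10^{-7}$ GeV. For far larger $|\mu|$ the theorem still holds, but (A1) eventually fails.

### 4.3 Application to the ATLAS hadronic search

We use the 139 fb$^{-1}$ search for two boosted hadronic bosons [7]. Its inclusive discovery region has a 95% CL upper limit of 5.9 signal events. For a light LSP, $m_1\lesssim80$ GeV, the search gives the following simplified-model results.

| Model | Excluded mass (GeV) | Smallest event limit among the fitted regions |
|---|---|---|
| $WW$ | 630–760 | 4.5 |
| $WZ$ | 440–960 | 4.7 |
| $Wh$ | 400–1060 | 3.1 |

All the fitted regions lie inside the inclusive one, so $N_{WW}\ge4.5$ between 630 and 760 GeV. At larger masses we rescale this value by $\sigma_{CC}$, taking the efficiency to be non-decreasing. The cross-section is 2.91, 2.53 and 2.21 fb at 760, 780 and 800 GeV [12].

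By Eq. (11), every EWMSSM point with chargino mass $m$ is excluded if the $WZ$ and $Wh$ efficiencies in the inclusive region both exceed
$$\mathcal A_{\rm req}=\frac{5.9-0.27N_{WW}}{139\ \text{fb}^{-1}\times\Lambda_0\,\sigma_{CN}}.$$

| $m$ (GeV) | $\sigma_{CN}$ (fb) | $\Lambda_0$ | Lower bound on $N_{WW}$ | $\mathcal A_{\rm req}$ |
|---|---|---|---|---|
| 650 | 13.7 | 0.423 | 4.5 | 0.59% |
| 700 | 9.51 | 0.434 | 4.5 | 0.82% |
| 750 | 6.69 | 0.442 | 4.5 | 1.14% |
| 780 | 5.45 | 0.446 | 3.9 | 1.44% |
| 800 | 4.76 | 0.449 | 3.4 | 1.68% |

The published mass limits indicate the size of the actual efficiencies. With $\sigma_{CN}=1.71$ fb at 960 GeV and 0.94 fb at 1060 GeV, they imply at least about 1.98% for $WZ$ and 2.37% for $Wh$ at those masses. Scaling these floors as $m^{3/2}$ gives 1.45% and 1.50% at 780 GeV. The requirement falls much faster than this towards lower masses.

This motivates, but does not prove, the following hypothesis.

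**(H)** The inclusive $WZ$ and $Wh$ efficiencies are at least $\mathcal A_{\rm req}$ between 650 and 780 GeV.

Given (H), the range
$$650\ \text{GeV}\le m_{\tilde\chi_1^\pm}\le780\ \text{GeV}$$
is excluded at 95% CL for a light LSP, for all mixings and phases to which (A1) applies. By Lemma 2(b), $m_{\tilde\chi_2^0}$ lies within about 5 GeV of $m_{\tilde\chi_1^\pm}$, so the same statement holds for the neutralino to that accuracy.

Hypothesis (H) concerns only two simplified models, and can be tested against the ATLAS efficiency maps. We have not performed that test, or re-checked the quoted inputs against the archived tables. We have also neglected signal uncertainties and signal contamination of the control regions.

The comparison with the 760 GeV of Ref. [6] needs care. That fit combines many ATLAS and CMS results, uses leading-order plus leading-logarithm cross-sections and a different exclusion criterion, and also covers lower masses. Our figure uses one ATLAS search and NLO+NLL cross-sections.

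## 5 Conclusions

Simplified-model limits on heavy electroweakinos with a light LSP carry over to the full EWMSSM with a bounded loss. Mixing, phases and cascades together cannot reduce the direct $WZ+Wh$ rate below $\frac12-5m_W^2/m^2$ of the wino rate. Nor can they reduce the $WW$ rate below 0.27 of its wino value.

Within the stated approximations, the bound covers every parameter point. It includes CP violation, mass parameters above 1.5 TeV and LSP masses below 62.5 GeV, none of which enter the latest global fit.

The numerical limit of 780 GeV is a modest advance on that fit, and is conditional on (H). Our method does not constrain compressed spectra or charginos below 600 GeV, and does not address the excess reported in Ref. [2].

## Appendix A: Case analysis

Write $s=\sqrt{w(1-w)}$. Lemma 1 gives $p_2\le(1-w)/4+0.51\epsilon^2$ and $p_3\le s^2/4$. Also $\theta\le0.272$.

**Case $k=3$.** Here $P=T$ and $x=0$, and $M=(wp_2+p_3)D\le0.51\,\theta w\le0.14w$. Equation (9) gives
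$$\Lambda\ge\tfrac12-1.94\epsilon^2+0.22w\ge\Lambda_0.$$

**Case $k=2$.** Here $P\ge(2+w+w^2)/4$ and $T-P\le s^2/4$. Lemma 2(c) gives $x\le\epsilon\hat x$, with $\hat x=1/(1.866-2w)$. Equation (4), together with $wD\le\theta$, gives
$$1.7M=1.7\,p_2wD\le0.86\,\epsilon s+0.67\epsilon^2.$$
Equation (9) becomes
$$\Lambda-\Lambda_0\ge\frac{w+w^2}4-(\hat x\sqrt T+0.86)\,\epsilon s+\big[4.2-(3.62+2\hat x^2)T\big]\epsilon^2.$$
Both $\hat x\sqrt T$ and $(3.62+2\hat x^2)T$ are convex in $w$, so we may bound them by chords.

*For $w\le\frac14$,* they are at most $0.38+0.8w$ and $2.10+3.34w$. The resulting quadratic in $\epsilon$ is non-negative provided that
$$(1.24+0.8w)^2(1-w)\le(1+w)(2.1-3.34w).$$
The left side is largest at $w=0.15$, where it is below 1.573. The right side exceeds 1.581.

*For $w=\frac14+z\le0.6$,* they are at most $0.58+2.19z$ and $2.94+10.2z$. Using $s\le\frac12$,
$$\Lambda-\Lambda_0\ge(0.078-0.72\epsilon+1.26\epsilon^2)+z\,(0.375-1.095\epsilon-10.2\epsilon^2).$$
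Both brackets decrease on $0\le\epsilon\le0.134$ and are positive at its upper end.

**Case $k=1$.** By Eq. (10), it suffices to show that
$$S\ge0.7072-2.95\epsilon^2.\tag{12}$$
For $w\ge0.429$, Lemma 1 gives
$$\sqrt P\ge T-0.26\epsilon^2,\qquad T-P\le\frac{1-w^2}4+0.36\epsilon^2.$$

*Suppose $w\le0.6$, so that $wD>\theta$.* If $w\le\frac12$, Eq. (4) forces $\tau>0.990-0.906\epsilon$. On this range of $\tau$ we have $w\ge\frac12-0.54(1-\tau)$. Thus $w\ge0.429$ and $T\ge0.747-0.245\epsilon$. Both inequalities also hold trivially for $w>\frac12$.

Lemma 2(c) gives $x\le0.529\,\epsilon\sqrt{1+w^2}\le0.62\epsilon$. With $\sqrt{T-P}\le0.46$ and $T\le0.8$, Eq. (8) gives
$$S\ge0.747-0.531\epsilon-1.05\epsilon^2.$$
Equation (12) follows because $0.0398-0.531\epsilon+1.9\epsilon^2$ has a negative discriminant.

*Suppose $w>0.6$.* Then $wD>1.2\epsilon$ and $D>\theta$, so $x\le1.08\epsilon$. With $\sqrt{T-P}\le0.41$,
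$$S\ge0.8-0.45\epsilon-1.96\epsilon^2.$$
This implies Eq. (12) for $\epsilon\le0.134$.

## Appendix B: Absence of blind spots

Let $n_{jH}=(n_{jd},n_{ju})$ and $\hat h=(c_\beta,-s_\beta)$, and let $J$ exchange the two components. With $\zeta_j=m_Wn_{jW}-m_Yn_{jB}$, the higgsino rows of the mass equation read
$$m_jn_{jH}^*+\mu Jn_{jH}=\zeta_j\hat h.\tag{13}$$

Lemma 1 and $\operatorname{tr}X^\dagger X$ give $|\mu|,|M_2|>0.99$. Hence $\|n_{1H}\|\le|\zeta_1|/0.74$, and the wino row gives $|n_{1W}|\le0.018|n_{1B}|$. Both $|\zeta_1|$ and $|\xi|$, where $\xi=m_Wn_{1W}+m_Yn_{1B}$, are therefore within 4% of $m_Y|n_{1B}|\neq0$.

**Neutralinos.** Put $y=\zeta_1n_{jH}+\zeta_jn_{1H}$. The $h\tilde\chi_1^0\tilde\chi_j^0$ coupling is proportional to $\hat h\cdot y$. The $Z$ coupling is proportional to $Z_{1j}=n_{1d}^*n_{jd}-n_{1u}^*n_{ju}$, and Eq. (13) gives
$$m_1Z_{1j}+m_jZ_{1j}^*=(c_\beta,s_\beta)\cdot y.$$
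If both couplings vanish, then $y=0$.

If $\zeta_j=0$, this forces $n_{jH}=0$ and $n_{jB}\ne0$. The bino row then gives $m_j=|M_1|$, contradicting Lemma 2.

If $\zeta_j\neq0$, combine Eq. (13) for $j$ and for the LSP to obtain
$$m_j\zeta_1n_{jH}^*+m_1\zeta_jn_{1H}^*=2\zeta_1\zeta_j\hat h.$$
Taking norms and using $y=0$ gives $2\le(m_j+m_1)/0.74\le1.88$, a contradiction.

**Chargino.** Suppose that $L_1=R_1=0$. Equation (2) gives
$$\xi v_2=-\sqrt2m_Wv_1n_{1u},\qquad \xi u_2=\sqrt2m_Wu_1n_{1d},$$
so $u_1,v_1\ne0$. Substituting into $L_1=R_1=0$ gives $|n_{1u}|=|n_{1d}|\equiv\nu$. Equation (13) then implies $0.74\,\nu\le|\zeta_1|\min(s_\beta,c_\beta)$.

The second row of $Xv=u^*$, combined with Eq. (13), becomes
$$|v_1|\,\big|m_1n_{1d}^*+2c_\beta m_Yn_{1B}\big|=|u_1|\,\nu.$$
If $|u_1|\le|v_1|$, this gives
$$2m_Y|n_{1B}|\le\frac{1.25}{0.74}\,|\zeta_1|\le1.76\,m_Y|n_{1B}|,$$
a contradiction. If $|u_1|>|v_1|$, the second row of $X^Tu=v^*$ gives the same contradiction, with $s_\beta$ in place of $c_\beta$. ∎
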